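\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate,hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\St}{\mathbb{S}^2}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ein}{\boldsymbol{e}}
\newcommand{\m}{\boldsymbol{m}}
\newcommand{\n}{\boldsymbol{n}}
\newcommand{\s}{\boldsymbol{s}}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\dif}{\,\mathrm{d}}
\DeclareMathOperator{\osc}{osc}
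\DeclareMathOperator{\dv}{div}

\title{Existence of skyrmions on the conical spiral background of a frustrated ferromagnet}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider the fourth-order energy of a planar frustrated ferromagnet below the saturation field, $0<H<1/4$, where the ground states are conical spirals and there is no spectral gap. For every such $H$ we prove that there are smooth energy-minimizing skyrmions which converge to the spiral at infinity. The minimal energy in any degree is a sum of attained minimal energies, so the attained degrees generate $\Z$. The degrees $\pm1$ are attained when $H$ is close to $1/4$. We also prove the linear topological energy bound conjectured by Speight and Winyard. The main obstacle is that a skyrmion could dissociate into merons, which are finite-energy dislocations of the spiral. We determine the nonlinear far field of every minimizer and deduce that minimizing merons with Burgers numbers of opposite sign always bind.
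\end{abstract}

\section{Introduction and main results}

Competing exchange interactions can stabilize magnetic skyrmions without any chiral coupling \cite{LM,LH}. In the continuum theory of such a frustrated ferromagnet, a magnetization $\m:\R^2\to\St$ in a field of strength $H>0$ has energy density
\[
\tfrac12|\Delta\m|^2-\tfrac12|\nabla\m|^2+H(1-m_3).
\]
The uniform state $\ein_3$ is the ground state only for $H\ge1/4$. Below this saturation field the ground state is a conical spiral, and a skyrmion is a defect in a periodic pattern. This low-field regime is our subject.

Fix $0<H<1/4$, put $b=4H$ and $a=\sqrt{1-b^2}$, and write $\m=(m_\perp,m_3)\in\C\times\R$. Up to a constant and a divergence, the density above equals $\frac12|\Delta\m+\frac12(\m-b\ein_3)|^2$; see \cite{SW}. After a dilation by $\sqrt2$ and a change of the unit of energy, the renormalized energy becomes
\[
E(\m)=\frac1{2a^2}\int_{\R^2}|\cR(\m)|^2\dif x,\qquad \cR(\m)=\Delta\m+\m-b\ein_3 .
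\]
We write $E(\m;U)$ for the integral over $U$. A \emph{phase} is a function with values in $\R/2\pi\Z$. For a phase $\theta$ let $\s[\theta]=(ae^{i\theta},b)$. Then
\begin{equation}\label{eq:AG}
E(\s[\theta])=\frac12\int_{\R^2}|\cZ(\theta)|^2\dif x,\qquad \cZ(\theta)=1-|\nabla\theta|^2+i\Delta\theta,
\end{equation}
which is a form of the Aviles--Giga functional. The \emph{spirals} are the zero-energy maps $\s[k\cdot x+c]$ with $|k|=1$. We take $\s_0=\s[x_1]$ as the background.

We shall see that every $\m\in H^2_\loc(\R^2;\St)$ of finite energy satisfies $m_3\to b$ at infinity. Hence its Brouwer degrees $\nu_\pm$ at the poles $\pm\ein_3$ are defined (compare \cite{REK}). We call $\nu=(\nu_+,\nu_-)$ the \emph{charge} of $\m$. The \emph{Burgers number} $w=w(\nu)=\nu_+-\nu_-$ is the winding number of $m_\perp$ on large circles. A map with $w\ne0$ is a dislocation of the spiral, and we call it a \emph{meron}. Let $\cA_\nu$ be the class of finite-energy maps of charge $\nu$ for which $\arg m_\perp-x_1-w\arg x$ is bounded near infinity. Set
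\[
I(\nu)=\inf_{\cA_\nu}E,\qquad I_Q=I(Q,Q).
\]
The class $\cA_{(Q,Q)}$ contains every finite-energy map with $|\m-\s_0|\to0$ at infinity whose degree, in the frame rotating with $\s_0$, is $Q$. These are the skyrmion configurations of \cite{SW}. The reflection $x_2\mapsto-x_2$ shows that $I(-\nu)=I(\nu)$.

For $H>1/4$, Harland \cite{Harland} proved topological energy bounds, Li \cite{Li} proved the existence of minimizers of degree $\pm1$, and Bacho and Melcher \cite{BaM} obtained minimizing hopfions in three dimensions. These results use the $H^2$-coercivity of the energy at the uniform state. For $H<1/4$ the energy relative to that state is unbounded below \cite{Li}. Speight and Winyard \cite{SW} computed skyrmions on the spiral background numerically. They also conjectured an energy bound linear in the degree. To our knowledge, neither existence nor such a bound has been proved for any $H<1/4$.

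Our main result gives existence throughout the conical phase.

\begin{theorem}\label{thm:existence}
Let $0<H<1/4$. For every $Q\in\Z\setminus\{0\}$ there are nonzero integers $Q_1,\dots,Q_J$ such that
\[
Q=Q_1+\dots+Q_J,\qquad I_Q=I_{Q_1}+\dots+I_{Q_J},
\]
and each $I_{Q_j}$ is attained by a smooth map $\m$ with $|\m(x)-\s_0(x)|\to0$ as $|x|\to\infty$. In particular, the attained degrees generate $\Z$, and the least energy among all nonzero degrees is attained.

Moreover, there is $H_0<1/4$ such that $I_{\pm1}$ is attained for $H_0<H<1/4$.
\end{theorem}

The starting point is a rigidity theorem: the spirals are the only maps of zero energy, and maps of locally small energy are quantitatively close to spirals. It settles the conjecture of Speight and Winyard.

\begin{theorem}\label{thm:bound}
For $0<H<1/4$ there is $c_H>0$ such that every finite-energy map of charge $\nu$ satisfies $E(\m)\ge c_H(|\nu_+|+|\nu_-|)$. In particular $I_Q\ge2c_H|Q|$.
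\end{theorem}

Theorem~\ref{thm:bound} alone does not produce skyrmions. Since merons have finite energy, a minimizing sequence of charge $(1,1)$ could split into merons of charges $(1,0)$ and $(0,1)$ that drift apart. To exclude this we need their far fields. In the coordinates $(t,y)=(x_1/2,x_2)$, let $G_t(y)=(4\pi t)^{-1/2}e^{-y^2/4t}$. A \emph{profile} with jumps $\mu_\pm$, where $\mu_+-\mu_-=2\pi w$, is a phase on $\R^2\setminus\{0\}$ of the form
\begin{equation}\label{eq:profile}
\Psi(t,y)=c\mp\log\Big(1+(e^{\mp\mu_\pm}-1)\int_{-\infty}^yG_{|t|}(z)\dif z\Big)\quad\text{for }\pm t>0 .
\end{equation}
It is smooth away from the origin. For $\mu_\pm=\pm\pi w$ it is the nonlinear edge dislocation found by Brener and Marchenko \cite{BrM} in smectic elasticity.

\begin{theorem}\label{thm:binding}
Let $0<H<1/4$.
\begin{enumerate}[(i)]
\item Every minimizer $\m$ of $I(\nu)$ is smooth, and $|\m-\s[x_1+\Psi]|\to0$ at infinity for a profile $\Psi$ with $\mu_\pm=\pm\pi w(\nu)$.
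\item If $I(\nu)$ and $I(\nu')$ are attained and $w(\nu)w(\nu')<0$, then
\[
I(\nu+\nu')<I(\nu)+I(\nu').
\]
\item $I(\nu)$ is attained for some $\nu$ with $w(\nu)=1$.
\end{enumerate}
\end{theorem}

The attraction in (ii) is classical in linearized smectic elasticity \cite{Pershan}. Here the nonlinearity is of leading order at every distance. We use the Bogomolny decomposition and the Hopf--Cole transformation for smectics due to Santangelo and Kamien \cite{SK}; see \cite{NY} for a related sharp lower bound. That method does not give exact solutions for two dislocations in general position \cite{AKS}. We therefore place each meron in the Gaussian tail of the other, where the interaction has a computable sign. The main work is to show that the phase of a minimizer stays bounded, and that it can be replaced by an exact Hopf--Cole tail at a cost smaller than this interaction.

\begin{remark}
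We do not prove that every degree is attained. For $H\le H_0$ we do not identify the attained degrees, beyond the fact that they generate $\Z$. A binding inequality between two skyrmions would settle both points. The constants $H_0$ and $c_H$ are not explicit, and $H=0$ is not covered.
\end{remark}

Section~\ref{sec:rigidity} contains the rigidity theory and the proof of Theorem~\ref{thm:bound}. Section~\ref{sec:smectic} compares $E$ with a smectic energy. Section~\ref{sec:far} determines the far field of minimizers, and Section~\ref{sec:existence} proves binding and existence.

\section{Rigidity and the topological energy bound}\label{sec:rigidity}

We first classify the zero-energy maps and then make the classification quantitative. Constants in this section depend only on $H$. The dot product on $\C^3$ is bilinear.

\subsection{Classification of ground states}

The argument rests on the fact, familiar from \cite{Fefferman}, that a nonzero vector in the plane is a sum of two unit vectors in at most one way.

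\begin{lemma}\label{la:liouville}
If $\m\in H^2_\loc(\R^2;\St)$ and $\cR(\m)=0$, then $\m$ is a spiral.
\end{lemma}

\begin{proof}
The bounded map $v=\m-b\ein_3$ solves $(\Delta+1)v=0$. Hence $v(x)=\langle\mu,e^{i\omega\cdot x}\rangle$ for a $\C^3$-valued distribution $\mu$ on the unit circle. The constraint reads
\begin{equation}\label{eq:constraint}
v\cdot v=a^2-2bv_3 .
\end{equation}
Let $U$ be the set of pairs $(\omega,\omega')$ whose angle is none of $0,2\pi/3,\pi$. The map $(\omega,\omega')\mapsto\omega+\omega'$ is a double cover of $\{0<|\xi|<2,\ |\xi|\ne1\}$ by $U$, and swapping $\omega$ and $\omega'$ exchanges the sheets. The spectrum of the right side of \eqref{eq:constraint} misses this set. So the symmetric distribution $\sum_j\mu_j\otimes\mu_j$ vanishes on $U$.

Suppose that the support of $\mu$ is infinite. Pick four of its points, no two of which differ by a multiple of $\pi/3$. Test functions concentrated near these points give nonzero vectors $A_1,\dots,A_4\in\C^3$. As $v$ is real, $\bar A_j$ is obtained by testing near the antipodal point. Thus $A_i\cdot\bar A_j=0$ for $i\ne j$, which is impossible in $\C^3$.

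The support is therefore finite, and boundedness gives $v=\sum A_\omega e^{i\omega\cdot x}$ with $A_{-\omega}=\bar A_\omega$. By \eqref{eq:constraint}, $A_\omega\cdot A_{\omega'}=0$ unless the angle is $2\pi/3$ or $\pi$. In particular each $A_\omega$ is a null vector. Orthogonal null vectors in $\C^3$ are parallel, and a nonzero null vector is not parallel to its conjugate.

If the support is not a single pair $\pm k$, it contains $\omega\ne\omega'$ at an angle of at most $\pi/2$. Then $A_{\omega'}\parallel A_\omega$, so $A_\omega\cdot A_{-\omega'}\ne0$. Hence $\omega''=\omega-\omega'$ is a unit vector, and \eqref{eq:constraint} gives $A_{\omega''}\ne0$. Since $\omega''$ makes the angle $\pi/3$ with both $\omega$ and $-\omega'$, we get $A_\omega\parallel A_{\omega''}\parallel A_{-\omega'}\parallel\bar A_\omega$, a contradiction. So the support is $\{\pm k\}$. Now \eqref{eq:constraint} gives $A_k\cdot\ein_3=0$, and $\m$ is a spiral.
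\end{proof}

\subsection{Soft modes and the local phase}

The linearized problem has solutions that are not tangent to the family of spirals. They correspond to the two additional zeros of the spin-wave spectrum noticed in \cite{SW}. We show that they are obstructed at second order.

\begin{lemma}\label{la:local}
There are $R_0,\eps_0,C>0$ with the following property. Put $F(x)=\|\cR(\m)\|_{L^2(B_{R_0}(x))}$. If $F(x)\le\eps_0$, there are a spiral $\s[\theta_0]$ and a linear combination $\omega_0$ of two plane waves with unit wave vectors such that $V=(e^{i\theta_0}\omega_0,-\frac ab\operatorname{Re}\omega_0)$ satisfies
\[
\|\m-\s[\theta_0]-V\|_{H^2(B_4(x))}\le CF(x),\qquad \|V\|_{L^\infty}\le CF(x)^{1/2}.
\]
\end{lemma}

\begin{proof}
\emph{Step 1: the kernel.} Let $(\Delta+1)V=0$ and $\s_0\cdot V=0$ on a disc. Write $V=(e^{ix_1}(\rho+i\varphi),-a\rho/b)$ with $\rho,\varphi$ real. Then $\Delta\rho=2\partial_1\varphi$, $\Delta\varphi=-2\partial_1\rho$ and $\Delta\rho=-\rho$. It follows that $\partial_1^2\rho=-\rho/4$ and $\partial_2^2\rho=-3\rho/4$, whence
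\[
\rho+i\varphi=\beta_+e^{-ip_+\cdot x}+\beta_-e^{-ip_-\cdot x}+i(c_0+c_1x_2),\qquad p_\pm=(\tfrac12,\pm\tfrac{\sqrt3}2).
\]
The last term is tangent to the family of spirals. The operator $\mathcal P=(\Delta+1)(\Delta^2+4\partial_1^2)$ annihilates $\s_0\cdot v$ whenever $(\Delta+1)v=0$. Its symbol is nonzero at $2p_\pm$, and the coefficient of $e^{-2ip_\pm\cdot x}$ in $|V|^2$ is $a^2\beta_\pm^2/4b^2$. Therefore $\mathcal P|V|^2=0$ forces $\beta_\pm=0$.

\emph{Step 2: a linear estimate.} Let $B$ be a disc and let $p$ be close to $\s_0$ in $C^{10}(\bar B)$. We claim that real solutions of $(\Delta+1)v=0$ satisfy
\begin{equation}\label{eq:linear}
\|v\|_{L^2(B)}\le C\big(\|v\|_{H^{-1}(B)}+\|p\cdot v\|_{H^2(B)}\big).
\end{equation}
In complex notation $4\partial\bar\partial v=-v$. So for $l=0,1,2$,
\[
\partial^3\bar\partial^l(p\cdot v)=\bar\partial^lp\cdot\partial^3v+\text{terms of order at most two in }v.
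\]
The vectors $\bar\partial^lp$ are independent, because $\det(\s_0,\partial_1\s_0,\partial_1^2\s_0)=a^2b\ne0$. Thus $\|\nabla^3v\|_{H^{-3}(B)}$ is bounded by the right side of \eqref{eq:linear}. Ne\v cas' inequality \cite{Necas}, $\|v\|_{L^2}\le C(\|v\|_{H^{-3}}+\|\nabla^3v\|_{H^{-3}})$, proves the claim.

\emph{Step 3: compactness.} Take $x=0$ and write $F=F(0)$. Subtract from $\m$ the convolution of $\cR(\m)1_{B_8}$ with a real fundamental solution of $\Delta+1$. This gives $\n$ with $\cR(\n)=0$ on $B_8$ and $\|\m-\n\|_{H^2(B_8)}\le CF$. Let $\s$ be a spiral nearest to $\n$ in $L^2(B_6)$; by symmetry assume $\s=\s_0$. Put $v=\n-\s_0$, $\lambda=\|v\|_{L^2(B_6)}$ and $p=(\n+\s_0)/2$. Then
\begin{equation}\label{eq:g}
g:=p\cdot v=\s_0\cdot v+\tfrac12|v|^2=\tfrac12(|\n|^2-1),\qquad\|g\|_{H^2(B_6)}\le CF .
\end{equation}

We claim that $\lambda^2\le CF$ if $R_0$ is large and $\eps_0$ is small. Otherwise there is a sequence with $R_0\to\infty$, $F\to0$ and $F/\lambda^2\to0$. Interior estimates and Lemma~\ref{la:liouville} give $v\to0$ in $C^{10}(\bar B_6)$. By \eqref{eq:linear}, a subsequence of $v/\lambda$ converges weakly in $L^2(B_6)$, and smoothly in the interior, to some $V\ne0$. This $V$ is as in Step 1 and is orthogonal to the tangent space of the spirals. Applying $\lambda^{-2}\mathcal P$ to \eqref{eq:g} gives $\mathcal P|V|^2=0$. So $V$ is tangent, a contradiction.

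Now $\|\s_0\cdot v\|_{H^2(B_5)}\le CF$ by \eqref{eq:g} and interior estimates. By \eqref{eq:linear} with $p=\s_0$ and the compactness of $L^2\subset H^{-1}$, the $L^2(B_5)$-distance from $v$ to the kernel is at most $CF$. Interior estimates give the same bound in $H^2(B_4)$. The kernel element has size $O(F^{1/2})$, so its tangent part can be absorbed into the spiral with error $O(F)$.
\end{proof}

Call $x$ \emph{good} if $F(x)\le\eps_0$, and \emph{bad} otherwise. We take $\eps_0$ so small that $\m$ stays close to the circle $\{m_3=b\}$ on $B_4(x)$ when $x$ is good. For a finite-energy map, $F\to0$ and hence $m_3\to b$ at infinity.

Fix a radial mollifier $K_0\ge0$ supported in $B_1$, and put $K=(1+\Delta)K_0$. Convolution with $K$ reproduces affine functions and annihilates plane waves with unit wave vector. Near good points we define the \emph{phase of $\m$} by $\theta_{\m}=K*\arg m_\perp$.

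\begin{lemma}\label{la:phase}
At good points, $\theta=\theta_{\m}$ satisfies
\begin{gather}
|\cZ(\theta)|+|\nabla^2\theta|\le CF,\qquad\|\m-\s[\theta]\|_{H^2(B_1(x))}\le CF(x)^{1/2},\label{eq:phase}\\
K*\big(e^{-i\theta}\cR(\m)_\perp\big)=aK*\cZ(\theta)+\dv\Xi+O(F^{3/2}),\qquad|\Xi|\le CF .\label{eq:average}
\end{gather}
The first bound in \eqref{eq:phase} holds on all of $B_2(x)$, with $F=F(x)$.
\end{lemma}

\begin{proof}
By Lemma~\ref{la:local}, $\arg m_\perp=\theta_0+a^{-1}\operatorname{Im}\omega_0+O(F)$ in $H^2(B_4(x))$. Hence $\theta=\theta_0+O(F)$ in every $C^j(B_2(x))$, which gives \eqref{eq:phase}. It also gives $\omega:=e^{-i\theta}m_\perp-a=\omega_0+O(F)$ in $H^2(B_2(x))$. A direct computation shows that
\[
e^{-i\theta}\cR(\m)_\perp=a\cZ(\theta)+\dv(\nabla\omega+2i\omega\nabla\theta)+\omega\,\overline{\cZ(\theta)} .
\]
The last term is $O(F^{3/2})$. Since $K*\omega_0=0$, the field $\Xi=K*(\nabla\omega+2i\omega\nabla\theta)$ is $O(F)$.
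\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:bound}]
Let $\{x_i\}$ be a maximal $1$-separated set of bad points. The discs $B_{R_0}(x_i)$ have bounded overlap, so there are at most $CE(\m)$ such points. The discs $B_1(x_i)$ cover the bad set. Compute $\nu_\pm$ by pulling back a $2$-form of integral one supported close to $\pm\ein_3$. The pullback vanishes at good points. Since $|\m|=1$, the interior estimate for $\Delta$ gives
\[
|\nu_\pm|\le C\sum_i\int_{B_1(x_i)}|\nabla\m|^2\le C\sum_i\big(1+E(\m;B_2(x_i))\big)\le CE(\m).\qedhere
\]
\end{proof}

\section{Reduction to a smectic energy}\label{sec:smectic}

Far from its core, a configuration is described by a phase $x_1+\phi$ with $\phi$ slowly varying. We introduce the leading-order energy of $\phi$ and compare it with $E$ in both directions, with constant one and an explicit error.

\subsection{The smectic energy}

We use the coordinates $(t,y)=(x_1/2,x_2)$ and the boxes $P(L,Y)=\{|t|<L,\ |y|<Y\}$. For a phase $\phi$ put
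\[
u=\phi_y,\quad\sigma=\phi_t+u^2,\quad d^\pm=\sigma\mp u_y,\qquad\cS(\phi;U)=\int_U(\sigma^2+u_y^2)\dif t\dif y .
\]
Then $\cZ(x_1+\phi)=-\sigma-\frac14\phi_t^2+i(u_y+\frac14\phi_{tt})$. Let $\Phi_D(t,y)=\Phi(t/D,y/\sqrt D)$, and let $U_D$ be the corresponding dilate of $U$. By \eqref{eq:AG},
\begin{equation}\label{eq:scaling}
E(\s[x_1+\Phi_D];U_D)=\frac1{\sqrt D}\int_U\Big(\Phi_t+\Phi_y^2+\frac{\Phi_t^2}{4D}\Big)^2+\Big(\Phi_{yy}+\frac{\Phi_{tt}}{4D}\Big)^2\dif t\dif y .
\end{equation}

The energy $\cS$ is invariant under $(t,\phi)\mapsto(-t,-\phi)$, which exchanges $d^+$ and $d^-$. The Hopf--Cole transform $h=e^{-\phi}$ satisfies
\begin{equation}\label{eq:HC}
h_t=h_{yy}-d^+h .
\end{equation}
Given bounded data on a line $t=\tau$ with $u(\tau)\in L^2$, the \emph{forward extension} is defined for $t>\tau$ by solving the heat equation for $h$. It is bounded and has $d^+=0$. The \emph{backward extension} is its mirror image and has $d^-=0$.

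A phase on $\Omega=\R^2\setminus P(L,Y)$ is \emph{admissible} if $\phi_t,\phi_{yy}\in L^2_\loc$, $\cS(\phi;\Omega)<\infty$, and the $L^2(\mathrm{d}y)$-norms of $u$ on the slices $\{t=\mathrm{const}\}\cap\Omega$ are bounded. Since $u_t+2uu_y=\sigma_y$, we have
\begin{equation}\label{eq:entropy}
\partial_t\eta(u)+\partial_yq(u)=\partial_y(\eta'(u)\sigma)-\eta''(u)u_y\sigma,\qquad q'(u)=2u\eta'(u),
\end{equation}
whenever $\eta''$ is bounded and $\eta,\eta',q$ vanish at $0$. The choice $\eta=u^2$ gives the Bogomolny identity
\begin{equation}\label{eq:BPS}
\sigma^2+u_y^2=(d^\pm)^2\mp\partial_t(u^2)\pm\partial_y\big(2\sigma u-\tfrac43u^3\big).
\end{equation}

\begin{lemma}\label{la:tilt}
Let $\phi$ be admissible on $\R^2\setminus P(L,Y)$.
\begin{enumerate}[(i)]
\item For $\tau\ge L$, $\ \cS(\phi;\pm t>\tau)=\|u(\pm\tau)\|_2^2+\int_{\pm t>\tau}(d^\pm)^2$.
\item For $\tau\ge L$ and $y_0\ge Y$,
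\[
\sup_{|t|\le\tau}\int_{|y|>y_0+\sqrt\tau}u^2\dif y\le C\Big(\cS(\phi;|t|<\tau,|y|>y_0)+\int_{|y|>y_0}u(\tau)^2+u(-\tau)^2\dif y\Big).
\]
\item If $\cS\le T$ and $\sup_t\int u^2\dif y\le T$ on a rectangle of $t$-length $\tau$ and $y$-length $\ell$, then $\osc\phi\le C(\sqrt{T\ell}+\sqrt{T\tau/\ell}+T\tau/\ell)$ there.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) By \eqref{eq:BPS}, $\|u(t)\|_2$ has a limit as $t\to\infty$, and it suffices to show that this limit is zero. Let $\eta\in C_c^\infty(\R)$ equal $u^2$ on $[-1,1]$, and put $\eta_\delta(u)=\delta^2\eta(u/\delta)$. For $t>t_0\ge L$, \eqref{eq:entropy} gives
\[
\int\eta_\delta(u(t))\dif y\le\int\eta_\delta(u(t_0))\dif y+C\cS(\phi;t>t_0).
\]
Along a sequence $t_k\to\infty$ we have $\|u_y\|_2\to0$, hence $\|u\|_\infty\to0$. So the left side eventually equals $\|u(t_k)\|_2^2$. Let $k\to\infty$, then $\delta\to0$, then $t_0\to\infty$.

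(ii) Let $\zeta(y)$ increase from $0$ to $1$ on $[y_0,y_0+\sqrt\tau]$ with $\zeta'\le C\tau^{-1/2}$, and test \eqref{eq:entropy} with $\zeta^2$. For $\eta=u_+^2$ we have $q\ge0$, and we integrate from $t$ to $\tau$. For $\eta=u_-^2$ we have $q\le0$, and we integrate from $-\tau$ to $t$. In both cases the term with $q$ has the favorable sign. The terms with $\sigma$ are at most $C\cS+C\cS^{1/2}\sup_t\|\zeta u\|_2$, and the supremum can be absorbed. The region $y<-y_0$ is symmetric.

(iii) The oscillation on each slice is at most $\sqrt{T\ell}$. The mean over a slice is controlled by integrating $\phi_t=\sigma-u^2$.
\end{proof}

\subsection{Gluing and the direction of the spiral}

We join two nearby maps by linear interpolation followed by projection to the sphere.

\begin{lemma}\label{la:glue}
Let $Z$ be a collar of thickness $\ell\ge2$ between two concentric discs or boxes, consisting of good points of $\m$. Let $\m'$ be a sphere-valued map for which $\delta(x)=\|\m-\m'\|_{H^2(B_1(x))}$ is small on $Z$. Then there is a map $\tilde\m$ which equals $\m$ inside the collar and $\m'$ outside it, avoids the poles on $Z$, and satisfies
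\[
E(\tilde\m;Z)\le C\Big(E(\m;Z)+E(\m';Z)+\int_Z\delta^4\dif x+|Z|\ell^{-4}\Big).
\]
\end{lemma}

\begin{proof}
Take a cutoff $\chi$ with $|\nabla^j\chi|\le C\ell^{-j}$. Put $z=\m-\m'$, $\n=\chi\m+(1-\chi)\m'$ and $\tilde\m=\n/|\n|$. Since $|\n|^2=1-\chi(1-\chi)|z|^2$ and $H^2(B_1)$ is an algebra, $\|\tilde\m-\n\|_{H^2(B_1(x))}\le C\delta(x)^2$. Moreover
\[
\cR(\n)=\chi\cR(\m)+(1-\chi)\cR(\m')+2\nabla\chi\cdot\nabla z+z\Delta\chi,
\]
and $\ell^{-2}\delta^2\le\ell^{-4}+\delta^4$.
\end{proof}

Let $\Theta=\arg(t+iy(t^2+y^4)^{1/4})$. This angle function is invariant under $(t,y)\mapsto(\lambda^2t,\lambda y)$. Near infinity, $\Theta_t$, $\Theta_y^2$ and $\nabla^2\Theta$ are square integrable. We call a map \emph{standard} if it has finite energy and equals $\s[x_1+w\Theta]$ outside a compact set. Every $\cA_\nu$ contains standard maps.

The class $\cA_\nu$ is not obviously closed under local limits. We therefore also use the class $\cX$ of finite-energy maps such that, for some $R$,
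\begin{equation}\label{eq:X}
\sup_{x_1}\int_{\{x_2:\,|x|>R\}}|\nabla\theta_{\m}-(1,0)|^2\dif x_2<\infty .
\end{equation}

\begin{lemma}\label{la:standard}
\begin{enumerate}[(i)]
\item For $\m\in\cA_\nu$ there are standard maps $\m_R\in\cA_\nu$ with $\m_R=\m$ on $B_R$ and $E(\m_R;\R^2\setminus B_R)\to0$ as $R\to\infty$.
\item Let $\m$ be standard. The integral of $|\nabla\theta_{\m}-(1,0)|^2$ over the points of any line $x_1=\mathrm{const}$ at distance at least $3$ from the bad set is at most $CE(\m)$. Consequently $\cA_\nu\subset\cX$.
\item $I(\nu+\nu')\le I(\nu)+I(\nu')$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Near infinity, $v=\theta_{\m}-x_1-w\Theta$ is single-valued and bounded. By \eqref{eq:phase}, $\nabla^2v$ lies in $L^2$ and tends to zero, so $\nabla v\to0$. The inequality $\int v_y^4\le C\|v\|_\infty^2\int v_{yy}^2$ on lines and half-lines gives $v_y\in L^4$. Then $\cZ(\theta_{\m})\in L^2$ gives $v_t\in L^2$. Let $\zeta_R=\zeta(t/R^2,y/R)$ be a compactly supported cutoff equal to one on $B_{3R}$. The quantities $\|\partial_t\zeta_R\|_2$, $\|\partial_y\zeta_R\|_4$ and $\|\nabla^2\zeta_R\|_2$ tend to zero. Hence so does the energy of $\s[x_1+w\Theta+\zeta_Rv]$ outside $B_R$. Glue this map to $\m$ on $B_{2R}\setminus B_R$, using Lemma~\ref{la:glue} and \eqref{eq:phase}.

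(ii) We use the entropy of Jin and Kohn \cite{JK},
\[
\Sigma(p)=\Big(\tfrac23(1-p_1^3)+p_1(|p|^2-1),\ p_2(1-p_1^2-\tfrac13p_2^2)\Big).
\]
It satisfies $\dv\Sigma(\nabla\theta)=(1-|\nabla\theta|^2)(\partial_2^2\theta-\partial_1^2\theta)$, which is $O(F^2)$ at good points. Also $\Sigma_1=p_1p_2^2+\frac13(p_1-1)^2(p_1+2)$. The two expressions for $\Sigma_1$ show that $\Sigma_1\ge c|p-(1,0)|^2$ when $|p|$ is close to one. Let $\chi$ vanish near the bad set and equal one at distance at least $3$ from it, with $|\nabla\chi|\le C$. By the covering in the proof of Theorem~\ref{thm:bound}, $\|\dv(\chi\Sigma)\|_{L^1}\le CE(\m)$. For a standard map, $\int\chi\Sigma_1\dif x_2\to0$ as $x_1\to\infty$, and $\Sigma_2\to0$ as $|x_2|\to\infty$. Integration over a half-plane gives the bound. The inclusion follows by applying it to the maps in (i).

(iii) Take standard maps $\m,\m'$ with Burgers numbers $w,w'$. Choose a phase $\Phi$, smooth away from $(0,0)$ and $(1,0)$. Let it equal $w\Theta$ near $(0,0)$, $w'\Theta(t-1,y)$ near $(1,0)$, and $(w+w')\Theta$ near infinity. For large $D$, fill the two singularities of $\s[x_1+\Phi_D]$ with $\m$ and with a translate of $\m'$, rotated about $\ein_3$ by a constant angle. By \eqref{eq:scaling} the resulting map has energy at most $E(\m)+E(\m')+CD^{-1/2}$. Now use (i).
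\end{proof}

\subsection{Sharp comparison of the two energies}

Fix $\m\in\cX$. From now on, constants may also depend on $\m$, through \eqref{eq:X}. Let $r$ be large, and suppose that a box $P(L_0,Y_0)\supset B_r$ satisfies
\begin{equation}\label{eq:small}
E(\m;\R^2\setminus P(L_0,Y_0))\le T:=r^{-10}.
\end{equation}
Put $\Omega=\R^2\setminus P(L_0+r,Y_0+r)$, and let $U^+$ denote the $r$-neighborhood of $U$. With a radial mollifier $\varrho$ at scale $r/100$, define $\phi=\varrho*K*\theta_{\m}-x_1$ on $\Omega$.

\begin{lemma}\label{la:lower}
The phase $\phi$ is admissible, $|x_1+\phi-\theta_{\m}|\le Cr^{-3}$, and
\[
\cS(\phi;U)\le E(\m;U^+)+CT/r\qquad\text{for all measurable }U\subset\Omega .
\]
\end{lemma}

\begin{proof}
Write $\theta=\theta_{\m}$ and $\Gamma(x)=\|\cR(\m)\|_{L^2(B_{r/2}(x))}$. Then $\Gamma\le CT^{1/2}$ on $\Omega$ and $\int_U\Gamma^2\le Cr^2E(\m;U^+)$. Let $k$ be an even kernel of integral one and bounded $L^1$-norm, supported in $B_{r/4}$. Taylor's formula and \eqref{eq:phase} give
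\begin{equation}\label{eq:taylor}
\|k*\theta-\theta\|_{C^2(B_1(x))}\le Cr^2\Gamma(x),\qquad|\cZ(k*\theta)-k*\cZ(\theta)|\le Cr^2\Gamma^2 .
\end{equation}
The first bound gives the stated closeness. Since $r^{10}T=1$, it also yields, with \eqref{eq:phase},
\begin{equation}\label{eq:quartic}
\int_U\|\m-\s[k*\theta]\|_{H^2(B_1(x))}^4\dif x\le CE(\m;U^+).
\end{equation}

Take $k=\varrho*K$, so that $\|k\|_{L^1}\le1+C/r$, and convolve \eqref{eq:average} with $\varrho$. Each of the errors $\nabla\varrho*\Xi$, $\varrho*F^{3/2}$ and $r^2\Gamma^2$ has $L^2(\Omega)$-norm at most $CT^{1/2}/r$. Hence
\[
\|\cZ(x_1+\phi)\|_{L^2(U)}\le a^{-1}\|\cR(\m)\|_{L^2(U^+)}+CT^{1/2}/r .
\]

It remains to show that $\phi_{tt}$ and $\phi_t^2$ have $L^2(\Omega)$-norm at most $CT^{1/2}/r$. Interpolating \eqref{eq:X} with $|\nabla^2\theta|\le CT^{1/2}$ gives $|\nabla\theta-(1,0)|\le CT^{1/6}\le C/r$. Therefore $2\partial_1^2\theta=-\partial_1\operatorname{Re}\cZ(\theta)+O(F/r)$, and convolution with $k$ gives the bound for $\phi_{tt}$. Next, $|\nabla\phi|\le C/r$ and $|\phi_t|\le C(|\cZ(x_1+\phi)|+u^2)$. On lines and half-lines,
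\begin{equation}\label{eq:GN}
\|u^3\|_2\le C\|u\|_2^2\|u_y\|_2 .
\end{equation}
The slice norms of $u$ are bounded by \eqref{eq:X}, and $\|u_y\|_{L^2(\Omega)}\le CT^{1/2}$ by \eqref{eq:phase}. Thus $\|u^4\|_{L^2(\Omega)}\le CT^{1/2}/r$, and the bound for $\phi_t^2$ follows.
\end{proof}

Conversely, a competitor for $\cS$ produces a competitor for $E$. Let $\ell\ge\max\{2r,\sqrt{L_0+r}\}$, $L_*\ge L_0+4\ell$ and $Y_*\ge Y_0+4\ell$. Put
\[
P=P(L_*,Y_*),\quad P'=P(L_*+\ell,Y_*+\ell),\quad P''=P(L_*+2\ell,Y_*+2\ell),
\]
and let $Z=P'\setminus P$ and $Z^*=P''\setminus P(L_*-\ell,Y_*-\ell)$.

\begin{lemma}\label{la:replace}
Let $\psi$ be admissible on $\Omega$, with $\psi=\phi$ on $\Omega\cap P''$ and $\cS(\psi;\Omega)\le CT$. Let $\bar\psi$ be its convolution with even mollifiers $\varrho^t$ and $\varrho^y$ at scale $r/100$. There is a map $\tilde\m$ with the same charge as $\m$, equal to $\s[x_1+\bar\psi]$ outside $P'$, such that
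\[
E(\tilde\m)\le E(\m;P)+\cS(\psi;\R^2\setminus P')+C\big(E(\m;Z^*)+|Z|\ell^{-4}+T/r\big).
\]
\end{lemma}

\begin{proof}
In this proof $u$ and $\sigma$ belong to $\psi$, and norms are taken outside $P$ or a slightly smaller box. By Lemma~\ref{la:tilt}, $\sup_t\|u(t)\|_2^2\le CT$ there. Put $v=\varrho^y*u$, so that $|v|\le CT^{1/2}$. On the relevant interval of length $O(r)$, Poincar\'e's inequality bounds $c_1=\varrho^y*u^2-v^2$ by $C\|u\|_{2}\|u_y\|_{2}$. Hence $\|c_1\|_{L^2}\le Cr^{1/2}T$. From $v_t=\partial_y\varrho^y*\sigma-2\varrho^y*(uu_y)$ we get $\|v_t\|_{L^2}\le CT^{1/2}/r$. Therefore $c_2=\varrho^t*v^2-(\varrho^t*v)^2$ satisfies $\|c_2\|_{L^2}\le Cr\|v\|_\infty\|v_t\|_{L^2}\le CT$. Now
\[
\bar\psi_t+\bar\psi_y^2=\bar\sigma-\varrho^t*c_1-c_2,\qquad
\bar\psi_{tt}=\partial_t\bar\sigma-\partial_t\varrho^t*c_1-2\varrho^t*(vv_t).
\]
So $\bar\psi_t+\bar\psi_y^2-\bar\sigma$ and $\bar\psi_{tt}$ are $O(T^{1/2}/r)$ in $L^2$. The same holds for $\bar\psi_t^2$, by \eqref{eq:GN} and the bounds $|\bar\psi_t|,|\bar\psi_y|\le CT^{1/2}$. By Jensen's inequality,
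\[
E(\s[x_1+\bar\psi];U)\le\cS(\psi;U^+)+CT/r\qquad\text{for }U\subset\R^2\setminus P .
\]
Apply this to $U=\R^2\setminus P'$ and $U=Z$. Note that $\cS(\psi;Z^+)\le E(\m;Z^*)+CT/r$ by Lemma~\ref{la:lower}. Near $Z$ we have $x_1+\bar\psi=k*\theta_{\m}$ for a kernel as in \eqref{eq:taylor}. Lemma~\ref{la:glue} and \eqref{eq:quartic} complete the proof.
\end{proof}

\section{The far field of a minimizer}\label{sec:far}

We show that the phase of a minimizer nearly satisfies $d^\pm=0$ for $\pm t$ large, and is nearly constant for $|y|$ large. An induction over scales then bounds its oscillation. The basic tool is the Feynman--Kac formula for \eqref{eq:HC},
\begin{equation}\label{eq:FK}
h(t_0+\tau,y)=\EE_y\Big[h(t_0,X_\tau)\exp\Big(-\int_0^\tau d^+(t_0+\tau-s,X_s)\dif s\Big)\Big],
\end{equation}
where $X$ is Brownian motion with generator $\partial_y^2$. It applies to $h=e^{-\phi}$ because $d^+$ is bounded and $\phi=O(1+|y|^{1/2})$ on bounded time intervals.

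\begin{lemma}\label{la:FK}
Let $d\in L^2((0,\tau)\times\R)$, $\kappa=\tau^{1/4}\|d\|_{L^2}$ and $A=\int_0^\tau|d(s,X_s)|\dif s$. Then $\EE_yA\le C\kappa$ and $\EE_ye^{2A}\le\exp(C(\kappa+\kappa^{4/3}))$.
\end{lemma}

\begin{proof}
The first bound follows from $\|G_s\|_2=cs^{-1/4}$. For the second, use Khas'minskii's argument \cite{Khas}. Split $(0,\tau)$ into at most $2n$ intervals, each of length at most $\tau/n$ and carrying at most $\|d\|^2/n$ of the squared norm. On each interval, from any starting point, the contribution to $2A$ has mean at most $q=C\kappa n^{-3/4}$. Choose the least $n\ge1$ with $q\le1/2$. Expanding the exponential and using the Markov property gives $\EE_ye^{2A}\le(1-q)^{-2n}\le\exp(C\kappa n^{1/4})$.
\end{proof}

\subsection{Truncation of the tail}

For $M\ge1$ and large $N$ we set
\begin{equation}\label{eq:parameters}
L=M^3N^{104},\ \ Y=M^2N^{53},\ \ \ell=N^{-1/4}Y,\ \ r=N^5,\ \ T=N^{-50},\ \ \eps=N^{-54}.
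\end{equation}
Then $T/r$, $T\ell/L$ and $L\ell^{-3}$ are at most $\eps$. Constants, and the required size of $N$, will not depend on $M$. Under the hypothesis
\begin{equation}\label{eq:H}
E(\m;\R^2\setminus P(L/2,Y))\le T,
\end{equation}
Lemmas~\ref{la:lower} and \ref{la:replace} apply with $(L_0,Y_0)=(L/2,Y)$. Below, $\phi$ is the phase given by Lemma~\ref{la:lower}.

\begin{proposition}\label{prop:truncation}
Every $\m\in\cX$ of charge $\nu$ satisfies $E(\m)\ge I(\nu)$. If equality holds, $N$ is large and \eqref{eq:H} holds, then for all $\tau\in[L,4L]$
\begin{multline}\label{eq:almost}
\int_{t>\tau}(d^+)^2+\int_{t<-\tau}(d^-)^2+\cS(\phi;|t|<\tau,|y|>\tfrac32Y)\\+\int_{|y|>\frac32Y}u(\tau)^2+u(-\tau)^2\dif y\le C\eps,
\end{multline}
and
\begin{equation}\label{eq:excess}
E(\m;W)\le\cS(\phi;W^+)+C\eps\qquad\text{for }W\subset\R^2\setminus P(L,2Y).
\end{equation}
Moreover, the boxes in Lemma~\ref{la:replace} can be chosen with $P''\subset P(L,2Y)$ and $E(\m;Z^*)\le C\eps$.
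\end{proposition}

\begin{proof}
Assume \eqref{eq:H} and fix $\tau\in[L,4L]$. Choose $L_*\in[0.6L,0.9L]$ so that $\m$ has energy at most $CT\ell/L\le C\eps$ in the strips $||t|-L_*|\le2\ell$. For $1\le j\le N^{1/4}/32$, let $P_j,P_j',Z_j^*$ be the sets of Lemma~\ref{la:replace} for $Y_*=Y_j:=Y+8j\ell$.

\emph{Step 1: a competitor.} Put $y_0=Y_j+2\ell$ and $y_1=y_0+3\ell$. We modify $\phi$ in the half-strip $|t|\le\tau$, $y\ge y_0$. By Lemma~\ref{la:tilt}, after subtracting a constant,
\[
|\phi|\le CMN^{11/8}\qquad\text{on }[-\tau,\tau]\times[y_0,y_1].
\]
Let $h=e^{-\phi}$ and $\hat d=d^+1_{\{y<y_1\}}$. Let $\hat h$ be the bounded solution of
\[
\hat h_t=\hat h_{yy}-\hat d\hat h\ \ (y>y_0),\qquad\hat h(t,y_0)=h(t,y_0),\qquad\hat h(-\tau,y)=h(-\tau,\min\{y,y_1\}).
\]
Here Lemma~\ref{la:FK} applies with $\kappa\le CM^{3/4}N$. The Feynman--Kac formula, stopped at $y_0$, therefore gives $|\log\hat h|\le CMN^{11/8}$.

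The difference $z=\hat h-h$ solves \eqref{eq:HC} for $y_0<y<y_1$ and vanishes at $t=-\tau$ and at $y=y_0$. A path starting below $y_0+2\ell$ reaches $y_1$ within time $2\tau$ with probability at most $2\exp(-c\ell^2/L)$, and $\ell^2/L=MN^{3/2}$. By the Cauchy--Schwarz inequality and Lemma~\ref{la:FK},
\[
|z|\le\exp(-cMN^{3/2})\qquad\text{for }y_0\le y\le y_0+2\ell .
\]
Caccioppoli's inequality gives the same bound, with a smaller $c$, for the $L^2$-norm of $z_y$ on $y_0+\ell/2\le y\le y_0+\ell$. Indeed, it loses only powers of $M$ and $N$. Let $\zeta(y)$ increase from $0$ to $1$ on this interval, and put $\psi=-\log(h+\zeta z)$. Then
\[
d^+[\psi]=\hat d+\frac{2\zeta'z_y+\zeta''z}{h+\zeta z},
\]
and the last term has $L^2$-norm at most $\exp(-cMN^{3/2})$.

Do the same for $y\le-y_0$, and keep $\psi=\phi$ in between. Use the forward extension for $t>\tau$ and the backward extension for $t<-\tau$. The resulting phase is bounded on each branch, and it is admissible by $L^2$-regularity for the heat equation.

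\emph{Step 2: comparison.} By \eqref{eq:BPS} and Lemma~\ref{la:tilt}(i),
\[
\cS(\phi;\R^2\setminus P_j')=\int_{t<-\tau}(d^-)^2+2\|u(-\tau)\|_2^2+\int_{\{t>-\tau\}\setminus P_j'}(d^+)^2+\text{terms on }\partial P_j' .
\]
The same formula holds for $\psi$, with the same boundary terms. Hence $\cS(\psi;\R^2\setminus P_j')\le\cS(\phi;\R^2\setminus P_j')-\cD_j^++\eps$, where
\[
\cD_j^\pm=\int_{t>\tau}(d^+)^2+\int_{t<-\tau}(d^-)^2+2\int_{|y|>y_1}u(\mp\tau)^2\dif y+\int_{|t|<\tau,\,|y|>y_1}(d^\pm)^2 .
\]
The mirror-image construction gives a competitor with $\cD_j^-$ in place of $\cD_j^+$. In both cases Lemma~\ref{la:replace} produces a map in $\cA_\nu$. For $W\subset\R^2\setminus P_j'$, Lemma~\ref{la:lower} with $U=\R^2\setminus(P_j'\cup W^+)$ gives
\[
\cS(\phi;\R^2\setminus P_j')\le\cS(\phi;W^+)+E(\m;\R^2\setminus P_j)-E(\m;W)+C\eps .
\]
Altogether,
\begin{equation}\label{eq:master}
I(\nu)-E(\m)+\cD_j^\pm+E(\m;W)-\cS(\phi;W^+)\le C\big(E(\m;Z_j^*)+\eps\big).
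\end{equation}
Taking $W=\emptyset$ gives $I(\nu)\le E(\m)+CT$. For fixed $N$, hypothesis \eqref{eq:H} holds once $M$ is large. Letting $N\to\infty$ proves $I(\nu)\le E(\m)$.

\emph{Step 3: hole filling.} Now let $E(\m)=I(\nu)$. Put $W_j=\{|t|<\tau-r,\ |y|\ge Y_j-\ell\}$ and $g_j=E(\m;W_j)$. Then $E(\m;Z_j^*)\le g_j-g_{j+1}+C\eps$. Since $\sigma^2+u_y^2=\frac12((d^+)^2+(d^-)^2)$, we also have $\cS(\phi;W_{j+1}^+)\le\frac12(\cD_j^++\cD_j^-)$. Averaging \eqref{eq:master} over both signs with $W=W_{j+1}$ gives
\[
g_{j+1}\le C(g_j-g_{j+1})+C\eps .
\]
Thus $g_j\le\vartheta^{j-1}T+C\eps$ for some $\vartheta<1$. For the last index $j$ we get $g_j\le C\eps$, hence $E(\m;Z_j^*)\le C\eps$, and $y_1\le\frac32Y$. All remaining assertions now follow from \eqref{eq:master}.
\end{proof}

\subsection{Bounded oscillation and convergence to a profile}

The errors in Proposition~\ref{prop:truncation} are small enough to be summed over a geometric sequence of scales.

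\begin{proposition}\label{prop:far}
Let $\m\in\cX$ have charge $\nu$ and energy $I(\nu)$. Then $\m\in\cA_\nu$, and $\theta_{\m}-x_1-\Psi\to0$ at infinity for a profile $\Psi$.

Moreover, let $N_0$ be sufficiently large, and put $N=2^{k/52}N_0$ and $D=N^{107}$ for $k\ge0$. There are maps $\m_N$ of charge $\nu$ such that, as $k\to\infty$,
\[
E(\m_N)\le I(\nu)+o(D^{-1/2}),\qquad\m_N=\s[x_1+\psi_N]\ \text{ outside }P(o(D),o(\sqrt D)),
\]
and $\psi_N(Dt,\sqrt Dy)\to\Psi(t,y)$ in $C^\infty_\loc(\R^2\setminus\{0\})$.
\end{proposition}

\begin{proof}
\emph{Step 1: induction.} When $k$ increases by one, $L$ is multiplied by $4$, $Y$ by a factor in $(2.02,3)$, and $T$ by a factor in $(1/2,1)$. We claim that $M$ can be fixed so that, for every $k$, \eqref{eq:H} holds and
\begin{equation}\label{eq:osc}
\osc_{|y|\le2Y}\phi(\pm L,\cdot)\le M_k\le M .
\end{equation}
For $k=0$ the oscillation is at most $2MN_0^{53/2}\|u(\pm L)\|_2$. Keep $N_0$, and hence $\phi$, fixed and let $M\to\infty$. By Lemma~\ref{la:tilt}(i), \eqref{eq:H} and \eqref{eq:osc} hold with $M_0=M/2$ for large $M$.

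Assume the claim at level $k$, and consider $t>0$; the other side is symmetric. Let $\alpha$ be the minimum of $\phi(L,\cdot)$ on $|y|\le2Y$. By \eqref{eq:almost},
\[
\alpha-C\sqrt{\eps|y|}\le\phi(L,y)\le\alpha+M_k+C\sqrt{\eps|y|}\qquad(y\in\R).
\]
We apply \eqref{eq:FK} for $L\le t\le4L$ and $|y|\le6Y$. Lemma~\ref{la:FK} applies with $\kappa\le CM^{3/4}N^{-1}$. Since $\sqrt{\eps|X|}\le\sqrt{\eps Y}(1+|X|/Y)$, $\sqrt{\eps Y}=MN^{-1/2}$ and $\eps L/Y=MN^{-3}$, we have $\EE_y\exp(C\sqrt{\eps|X_{t-L}|})\le\exp(CMN^{-1/2})$. Jensen's inequality bounds $h$ from below, and the Cauchy--Schwarz inequality bounds it from above. The result is
\begin{equation}\label{eq:range}
\alpha-CMN^{-1/2}\le\phi\le\alpha+M_k+CMN^{-1/2}\quad\text{for }L\le t\le4L,\ |y|\le6Y .
\end{equation}
The phases at consecutive levels differ by $O(N^{-15})$, by Lemma~\ref{la:lower}. So we may take $M_{k+1}=M_k+CMN^{-1/2}$. These increments sum to less than $M/2$ when $N_0$ is large.

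To propagate \eqref{eq:H}, integrate $u^2=\sigma-\phi_t$ and use \eqref{eq:range}:
\[
\frac1L\int_L^{3L/2}\!\!\int_{|y|<2Y}u^2\dif y\dif t\le C\sqrt{TY/L}+CMY/L\le CN^{-101/2}.
\]
By \eqref{eq:almost} and Lemma~\ref{la:tilt}(i), it follows that $\cS(\phi;|t|>\frac32L)\le CN^{-101/2}$. Now \eqref{eq:excess} and \eqref{eq:almost} give
\[
E(\m;\R^2\setminus P(2L,2.02Y))\le CN^{-101/2}\le T/2 .
\]
This implies \eqref{eq:H} at level $k+1$. From now on $M$ is fixed.

\emph{Step 2: the profile.} By \eqref{eq:almost} and Lemma~\ref{la:tilt}(ii),(iii), $\phi$ has oscillation $O(N^{-1/2})$ on each of the rectangles $\{|t|\le4L,\ 2Y\le\pm y\le6Y\}$. Consecutive rectangles overlap. So $\theta_{\m}-x_1$ tends to a limit at infinity along the union of the upper rectangles, and likewise along the lower ones. These unions contain $\{|t|\le4L,\ |y|\ge2Y\}$ for every $k$. Outside a compact set, the rest of the plane is covered by the rectangles in \eqref{eq:range} and their mirror images. Hence each branch of $\theta_{\m}-x_1$ is bounded, and $\m\in\cA_\nu$.

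Let $\Psi$ be the profile with the same limits as $y\to\pm\infty$, on the right and left branches respectively. Apply \eqref{eq:FK} from time $L$ to a time $t\in[D,5D]$. The data $\phi(L,\cdot)$ are uniformly bounded and differ by $o(1)$ from their limits for $|y|\ge2Y$. Moreover $L/D$, $Y/\sqrt D$ and $\kappa\le CD^{1/4}\eps^{1/2}$ tend to zero. Thus $\phi-\Psi\to0$ uniformly on these strips. The strips cover all large $t$, and negative $t$ is symmetric. For bounded $t$, convergence as $|y|\to\infty$ has already been shown.

\emph{Step 3: exact tails.} On $\{|t|\le L,\ 2Y\le\pm y\le2Y+\sqrt L\}$, interpolate with a smooth cutoff in $y$ between $\phi$ and the constant $\phi(0,\pm2Y)$. Keep this constant for larger $|y|$. We have $\eps\sqrt L\to0$. So \eqref{eq:almost} and Lemma~\ref{la:tilt} give, on these rectangles,
\[
\sup_t\int u^2\dif y\le C\eps,\qquad(\osc\phi)^2\le C\eps\sqrt L,\qquad\iint u^4\le C\eps^2\sqrt L .
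\]
The middle estimate is used for the cutoff terms, and the last follows from $\|u\|_4^4\le2\|u\|_2^3\|u_y\|_2$ on half-lines. By the product rule, the interpolant $\psi$ has $\cS\le C\eps$ and $\sup_t\int\psi_y^2\dif y\le C\eps$ there. Continue $\psi$ by the forward and backward extensions for $|t|>L$. Lemmas~\ref{la:tilt}(i) and \ref{la:lower} give
\[
\cS(\psi;\R^2\setminus P')\le\cS(\phi;\R^2\setminus P')+C\eps\le E(\m;\R^2\setminus P)+C\eps .
\]
Lemma~\ref{la:replace}, with the boxes of Proposition~\ref{prop:truncation}, yields $\m_N$ with $\psi_N=\bar\psi$ and $E(\m_N)\le E(\m)+C\eps$. Note that $\eps=N^{-1/2}D^{-1/2}$. The data $\psi(\pm L,\cdot)$ are uniformly bounded, and they are constant on each side for $|y|\ge3Y$. The heat kernel formula therefore gives the smooth convergence of the rescaled phases, also across $t=0$. The mollification does not affect it, since $r=o(\sqrt D)$.
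\end{proof}

\section{Binding and existence}\label{sec:existence}

Proposition~\ref{prop:far} reduces the interaction of distant minimizers to a computation with explicit profiles. We use it first to determine the jumps $\mu_\pm$ and then to prove binding. Existence follows by concentration-compactness.

\subsection{Interaction of profiles}

For $\beta\in\R$ put $\Psi^\beta(t,y)=\Psi(t,y-2\beta t)+\beta y-\beta^2t$. This transformation preserves $\sigma$ and $u_y$ up to the shear of the coordinates. It is the large-scale limit of a small rotation of the plane.

Let $\m_1,\dots,\m_n$ be minimizers with charges $\nu_j$ and profiles $\Psi_j$. Consider a phase $\Phi$ on $\R^2\setminus\{p_1,\dots,p_n\}$ which equals $\Psi_j^{\beta_j}(\cdot-p_j)$, up to a constant, on a small disc $\omega_j$ about $p_j$. Assume that $\Phi_t$, $\Phi_y^2$ and $\Phi_{yy}$ are square integrable outside these discs, and that $\Phi-\sum_jw(\nu_j)\Theta$ is bounded near infinity. Its \emph{renormalized energy} is
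\[
\cW(\Phi)=\cS\Big(\Phi;\R^2\setminus\bigcup_j\omega_j\Big)-\sum_j\cS\big(\Psi_j^{\beta_j}(\cdot-p_j);\R^2\setminus\omega_j\big).
\]
It does not change when the discs are shrunk.

\begin{lemma}\label{la:transplant}
If $\cW(\Phi)<0$, then $I(\sum_j\nu_j)<\sum_jI(\nu_j)$.
\end{lemma}

\begin{proof}
Shrink the discs, mollify outside them, and cut off at infinity as in Lemma~\ref{la:standard}(i). This changes $\cW$ arbitrarily little. So we may assume that $\Phi$ is smooth and equals $\sum_jw(\nu_j)\Theta$ near infinity.

Take the maps $\m_{j,N}$ of Proposition~\ref{prop:far}, with a common $N_0$. Rotate $\m_{j,N}$ in the plane through the angle $\beta_j/\sqrt D$ and translate it to $(p_j)_D$. After a suitable constant rotation about $\ein_3$, its phase minus $x_1$ converges, when rescaled, to $\Psi_j^{\beta_j}(\cdot-p_j)$ plus the constant appearing in $\Phi$. The convergence is locally smooth away from $p_j$. Use these maps near the points $(p_j)_D$ and use $\s[x_1+\Phi_D]$ outside the sets $(\omega_j)_D$. Interpolate the phases in the dilate of a fixed annulus inside each $\omega_j$.

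By \eqref{eq:scaling}, the interpolation costs $o(D^{-1/2})$. By \eqref{eq:scaling} and Fatou's lemma, the discarded part of the $j$-th map has energy at least $D^{-1/2}(\cS(\Psi_j^{\beta_j}(\cdot-p_j);\R^2\setminus\omega_j)-o(1))$. We obtain a standard map of charge $\sum_j\nu_j$ with energy at most
\[
\sum_jI(\nu_j)+D^{-1/2}\big(\cW(\Phi)+o(1)\big).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:binding}(i)]
A minimizer solves $(\Delta+1)\cR(\m)=\Lambda\m$ with $\Lambda=\m\cdot(\Delta+1)\cR(\m)$. The identity
\[
\m\cdot\Delta^2\m=|\Delta\m|^2-\Delta|\nabla\m|^2-2\dv(\Delta\m\cdot\nabla\m)
\]
shows that $\Lambda\m\in W^{-1,p}_\loc$ for $p<2$. Thus $\m\in W^{3,p}_\loc$, and the usual bootstrap gives smoothness. Convergence to $\s[x_1+\Psi]$ follows from Lemma~\ref{la:standard}(ii), Proposition~\ref{prop:far} and \eqref{eq:phase}.

It remains to show that $\mu_++\mu_-=0$. Let $\zeta\in C_c^\infty(-2,2)$ equal one on $[-1,1]$. For small $\beta\neq0$ put
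\[
\Phi=\Psi(t,y-2\beta t)+\zeta(|\beta|^{1/2}y)(\beta y-\beta^2t)\qquad\text{for }|t|\le1,
\]
and use the forward and backward extensions for $|t|>1$. In the strip, $\Phi=\Psi^\beta$ for $|y|\le|\beta|^{-1/2}$. The rest of the strip contributes $O(|\beta|^{3/2})$ to $\cS(\Phi)$, since $\Psi$ has Gaussian tails. Moreover,
\[
\|\Phi_y(\pm1)\|_2^2=\|\Psi_y(\pm1)\|_2^2+2\beta\mu_\pm+O(|\beta|^{3/2}).
\]
By Lemma~\ref{la:tilt}(i), $\cW(\Phi)\le2\beta(\mu_++\mu_-)+O(|\beta|^{3/2})$. Lemma~\ref{la:transplant} with $n=1$ shows that $\cW(\Phi)\ge0$ for both signs of $\beta$. Hence $\mu_++\mu_-=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:binding}(ii)]
Assume $w(\nu)>0>w(\nu')$. Let $\Psi_1$ and $\Psi_2$ be the profiles of the two minimizers, centered at $p_1=(0,0)$ and $p_2=(2,\lambda)$ with $\lambda$ large. Write $u_j=\partial_y\Psi_j$. By part (i), the forward jump of $\Psi_1$ and the backward jump of $\Psi_2$ are both positive. By \eqref{eq:profile}, for $0<t<2$,
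\begin{equation}\label{eq:gauss}
cG_t(y)\le u_1\le CG_t(y),\qquad cG_{2-t}(y-\lambda)\le u_2\le CG_{2-t}(y-\lambda).
\end{equation}

Let $\zeta$ be a cutoff supported in $P(\frac12,1)$ and equal to one on $P(\frac14,\frac12)$. Put $\tilde\Psi_2=\Psi_2-\zeta(\Psi_2-\Psi_2(p_1))$, which is constant near $p_1$. Define $\tilde\Psi_1$ symmetrically, and write $\tilde u_j=\partial_y\tilde\Psi_j$. On $P(\frac12,1)$, the function $\Psi_2-\Psi_2(p_1)$ and its derivatives are $O(e^{-\lambda^2/11})$. The cutoffs therefore change the energies and the squared slice norms of the individual profiles by $O(e^{-2\lambda^2/11})$.

For small $\delta>0$ set $\Phi=\tilde\Psi_1+\tilde\Psi_2$ on $-\delta\le t\le2+\delta$, and use the forward and backward extensions outside this strip. By Lemma~\ref{la:tilt}(i), for each of $\Phi,\Psi_1,\Psi_2$ the energy outside the strip is the sum of the squared slice norms on its two edges. So, up to $O(e^{-2\lambda^2/11})$, $\cW(\Phi)$ is the sum of the cross terms between $\tilde\Psi_1$ and $\tilde\Psi_2$ in the strip and on its edges.

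The cross terms on $-\delta\le t\le0$ tend to zero with $\delta$. Indeed, $\tilde\Psi_2$ is constant near $p_1$, and for $|y|\ge\frac12$ the derivatives of $\Psi_1$ vanish rapidly as $t\to0$. The same holds on $2\le t\le2+\delta$.

On $0<t<1$ we have $\tilde\Psi_1=\Psi_1$ and $d^+[\Psi_1]=0$, so $d^+[\Phi]=d^+[\tilde\Psi_2]+2u_1\tilde u_2$. Apply \eqref{eq:BPS} to $\Phi$, $\Psi_1$ and $\tilde\Psi_2$. Since $\int u_1\tilde u_2\dif y\to0$ as $t\downarrow0$, the cross terms on this strip equal
\[
-2\int u_1u_2(1,y)\dif y+4\int_0^1\!\!\int\big(u_1\tilde u_2\,d^+[\tilde\Psi_2]+u_1^2\tilde u_2^2\big)\dif y\dif t .
\]
Here $u_1+u_1^2\le Ct^{-1/2}G_t(y)$, and
\[
|\tilde u_2|+|d^+[\tilde\Psi_2]|\le Ce^{-\lambda^2/11}+C(1+|y-\lambda|)e^{-(y-\lambda)^2/(4(2-t))}.
\]
A Gaussian integration bounds the double integral by
\[
Ce^{-2\lambda^2/11}+C\lambda^2\int_0^1t^{-1/2}e^{-\lambda^2/(4+2t)}\dif t\le Ce^{-\lambda^2/7}.
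\]
The strip $1<t<2$ is symmetric, with $d^-$ in place of $d^+$. Finally, \eqref{eq:gauss} gives $\int u_1u_2(1,y)\dif y\ge cG_2(\lambda)$. Therefore
\[
\limsup_{\delta\to0}\cW(\Phi)\le-ce^{-\lambda^2/8}+Ce^{-\lambda^2/7}.
\]
This is negative for large $\lambda$, and Lemma~\ref{la:transplant} applies.
\end{proof}

\subsection{Compactness and attainment}

We now decompose a minimizing sequence into clusters, following Lions \cite{Lions} and Lin and Yang \cite{LY}. The binding inequality restricts the Burgers numbers of the clusters.

\begin{proposition}\label{prop:decomposition}
For every $\nu\ne0$ there are nonzero charges $\nu_1,\dots,\nu_J$ such that $\nu=\sum_j\nu_j$, $I(\nu)=\sum_jI(\nu_j)$, each $I(\nu_j)$ is attained, and $w(\nu_i)w(\nu_j)\ge0$ for all $i,j$.
\end{proposition}

\begin{proof}
Take a minimizing sequence of standard maps $\m_k$. Their bad sets are covered by a bounded number of unit discs. Along a subsequence they are therefore covered by discs $B_R(x_k^j)$, $1\le j\le J$, with $R$ fixed and $|x_k^i-x_k^j|\to\infty$ for $i\ne j$. By interior estimates we may assume that $\m_k(x_k^j+\cdot)\to\m^j$ weakly in $H^2_\loc$ and locally uniformly.

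Outside the discs, $\m_k$ stays uniformly away from the poles. Hence the charges $\nu_j$ of the limits sum to $\nu$. The phases converge locally smoothly outside $B_{R+3}$, so $\m^j\in\cX$ by Lemma~\ref{la:standard}(ii) and Fatou's lemma. Lower semicontinuity, Proposition~\ref{prop:truncation} and Lemma~\ref{la:standard}(iii) give
\[
I(\nu)\ge\sum_jE(\m^j)\ge\sum_jI(\nu_j)\ge I(\nu).
\]
Thus $E(\m^j)=I(\nu_j)$, and $\m^j\in\cA_{\nu_j}$ by Proposition~\ref{prop:far}. Discard the clusters of charge zero, which have zero energy. If $w(\nu_i)w(\nu_j)<0$, then Theorem~\ref{thm:binding}(ii) and subadditivity give $I(\nu)<\sum_jI(\nu_j)$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:binding}(iii)]
Apply Proposition~\ref{prop:decomposition} to $\nu=(1,0)$. The numbers $w(\nu_j)$ have a common sign and sum to one, so one of them equals one.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:existence}]
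Apply Proposition~\ref{prop:decomposition} to $\nu=(Q,Q)$. The Burgers numbers have a common sign and sum to zero, so they all vanish. Thus $\nu_j=(Q_j,Q_j)$ with $Q_j\neq0$. By Theorem~\ref{thm:binding}(i), the minimizers are smooth and have constant profiles. After a rotation about $\ein_3$ they converge to $\s_0$. The case $Q=1$ shows that the attained degrees generate $\Z$. By Theorem~\ref{thm:bound}, $I_Q$ has a positive minimum over $Q\ne0$, and for a minimizing degree $J=1$.

For the last assertion we use two results of Li \cite[Lemma~2.4 and Section~2.2.2]{Li}. Let $r_*$ be the first positive zero of the Bessel function $J_1$. Put $\alpha=-J_0(r_*)\in(0,1)$ and $b_*=8\pi\alpha^2/(1-\alpha^2)$.
\begin{enumerate}[(a)]
\item For $v\in H^2_\loc$, the mean of $v$ over $\partial B_{r_*}(x_0)$ differs from $-\alpha v(x_0)$ by at most $\big(\frac{1-\alpha^2}{4\pi}\big)^{1/2}\|(\Delta+1)v\|_{L^2(B_{r_*}(x_0))}$. The proof in \cite{Li} does not use the sphere constraint.
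\item There is $\n\in H^2_\loc(\R^2;\St)$ of degree $-1$, equal to $\ein_3$ outside a disc, with $\frac12\|(\Delta+1)(\n-\ein_3)\|_{L^2}^2<2b_*$.
\end{enumerate}
A map of charge $(Q,Q)\ne0$ takes the value $-\ein_3$ at some point $x_0$. Apply (a) to $v=\m-b\ein_3$. The mean of $\m$ has length at most one, so
\[
a^2I_Q\ge\frac{2\pi\,(b+\alpha(1+b)-1)_+^2}{1-\alpha^2}\qquad(Q\ne0).
\]
The right side tends to $b_*$ as $b\uparrow1$. On the other hand, let $\chi$ vanish on the disc in (b) and equal one outside a larger disc. Normalizing $\n+\chi(\s_0-\ein_3)$ gives a map in $\cA_{(-1,-1)}$. As $b\uparrow1$, its residual converges in $L^2$ to $(\Delta+1)(\n-\ein_3)$. Hence $\limsup_{b\uparrow1}a^2I_{-1}<2b_*$. For $b$ close to one, the decomposition of $I_{-1}$ therefore has a single term. So $I_{-1}$ is attained, and by reflection so is $I_1$.
\end{proof}

\end{document}
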